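\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title[Optimal bounded perturbations]{Optimal bounded perturbations of the Heisenberg commutation relations via the full Fock space}
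\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_1,\ldots,P_d$ generate unitary groups that commute according to a nonsingular antisymmetric matrix $\Theta$. We show that their infinite ampliation can be perturbed so as to commute according to any other antisymmetric matrix $\Theta'$, with every real unit linear combination of the generators moving by at most $\sqrt2\,\|\Theta-\Theta'\|^{1/2}$. This bound is optimal for every $\Theta$ and $\Theta'$. It improves the bound $\frac{5}{\sqrt2}\|\Theta-\Theta'\|^{1/2}$ of Gerhold and Shalit for the individual generators. The resulting distance formula also holds for $d=\infty$, in every representation, a case which they left open. For finite $d$ we determine, within a factor of two, the distance when only the individual generators are taken into account.
\end{abstract}

\maketitle

\section{Weyl systems on the full Fock space}

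Haagerup and R{\o}rdam discovered that the position and momentum operators, once they are given infinite multiplicity, can be made to commute by perturbations of norm at most $9$ \cite[Theorem 3.1]{HR95}. Gao extended this to $d$ operators \cite{Gao18}. Gerhold and Shalit \cite[Theorem 2.4]{GS23} then used dilation theory to pass from a nonsingular commutation matrix $\Theta$ to an arbitrary one $\Theta'$ with the dimension free estimate
\begin{equation}\label{eq:GS}
\|P_k^\infty-Q_k\|\leq \tfrac{5}{\sqrt2}\,\|\Theta-\Theta'\|^{1/2},\qquad k=1,\ldots,d.
\end{equation}
They left open the case $d=\infty$, in which the Stone--von Neumann theorem is not available. Here we replace $5/\sqrt2$ by $\sqrt2$, for all unit linear combinations of the generators at once, and we prove that in this form the estimate gives the exact distance, also when $d=\infty$ (Theorem~\ref{thm:main}). The perturbation is given by an explicit formula, which is the subject of this section. The matching lower bound comes from following the spectrum along loops of unitaries.

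Our Hilbert spaces are nonzero and, apart from an auxiliary one in Lemma~\ref{lem:gram}, separable. Inner products are linear in the first variable. For selfadjoint operators $A,B$ we write $\|A-B\|$ for the norm of the difference if the domains agree and the difference is bounded, and we put $\|A-B\|=\infty$ otherwise. We shall often use the equivalence
\begin{equation}\label{eq:gen}
\|A-B\|\leq K\quad\Longleftrightarrow\quad \|e^{itA}-e^{itB}\|\leq K|t|\ \text{ for all }t\in\bR,
\end{equation}
which is \cite[Proposition 2.3]{Gao18}.

\begin{definition}
Let $\Theta$ be an antisymmetric real bilinear form on a real vector space $E$. A \emph{Weyl system} for $\Theta$ is a map $u\colon E\to\cU(\cH)$ such that
\[
u(x)u(y)=e^{-\frac i2\Theta(x,y)}u(x+y),\qquad x,y\in E,
\]
and such that each group $t\mapsto u(tx)$ is strongly continuous. Its \emph{generators} are the selfadjoint operators $P(x)$ with $u(tx)=e^{itP(x)}$.
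\end{definition}

A Weyl system is strongly continuous on finite dimensional subspaces, and it satisfies
\begin{equation}\label{eq:conj}
u(y)^*u(x)u(y)=e^{i\Theta(y,x)}u(x).
\end{equation}
The tensor product of Weyl systems for two forms is a Weyl system for their sum.

The basic example lives on the symmetric Fock space, which we use in Guichardet's picture \cite{Gui72}. Let $I$ be a finite disjoint union of intervals, with Lebesgue measure, ordered one interval after the other. Let $\Fin(I)$ be the set of finite subsets of $I$. We give the empty set mass one, and on the $n$-element subsets we use Lebesgue measure on increasing $n$-tuples. The symmetric Fock space over $L^2(I)$ is $L^2(\Fin(I))$, and the creation operators are
\begin{equation}\label{eq:creation}
(a^*(h)\psi)(\omega)=\sum_{t\in\omega}h(t)\,\psi(\omega\setminus\{t\}),\qquad h\in L^2(I).
\end{equation}
The closure $\phi(h)$ of $a^*(h)+a(h)$ is selfadjoint, the finite particle vectors are entire analytic for it, and $h\mapsto e^{i\phi(h)}$ is a Weyl system for the form $(h,h')\mapsto 2\im\int_I\bar hh'$; see \cite[Theorem X.41]{RS75} and its proof.

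We now build a one-parameter family of Weyl systems on the full Fock space
\[
\cF=\bigoplus_{n\geq0}\cF_n,\qquad \cF_0=\bC,\quad \cF_n=L^2(\bR^n).
\]
We regard its elements as functions of \emph{words} $(t_1,\ldots,t_n)$ with real \emph{letters}, and we write $\cF_\fin$ for the algebraic direct sum. For $f\in L^2(\bR)$, $a\in\bR$ and $b\in\bR\cup\{\infty\}$, put
\[
f_{a,b}(t)=\begin{cases} f(t)&\text{if }a<t<b,\\ -\overline{f(t)}&\text{if }b<t<a,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{definition}
For $s\in\bR\cup\{\infty\}$ and $f\in L^2(\bR)$, the \emph{insertion operator} $C_s(f)$ on $\cF_\fin$ maps $\cF_{n-1}$ to $\cF_n$ by
\begin{equation}\label{eq:insertion}
(C_s(f)\psi)(t_1,\ldots,t_n)=\sum_{j=1}^n f_{t_{j-1},t_{j+1}}(t_j)\,\psi(t_1,\ldots,t_{j-1},t_{j+1},\ldots,t_n),
\end{equation}
where in the coefficients we set $t_0=0$ and $t_{n+1}=s$.
\end{definition}

Each summand in \eqref{eq:insertion} defines an operator of norm at most $\|f\|$. Hence $C_s(f)\colon\cF_{n-1}\to\cF_n$ has norm at most $n\|f\|$, and $C_s(f)$ has an adjoint $C_s(f)^*$ on $\cF_\fin$.

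\begin{lemma}\label{lem:difference}
The operator $C_s(f)+C_s(f)^*$ is essentially selfadjoint on $\cF_\fin$. Its closure $\Phi_s(f)$ satisfies
\[
\|\Phi_s(f)-\Phi_r(f)\|\leq 2\Big(\int_r^s|f|^2\Big)^{1/2},\qquad -\infty<r<s\leq\infty.
\]
\end{lemma}

\begin{proof}
For $\psi\in\cF_0\oplus\cdots\oplus\cF_n$ we have
\begin{equation}\label{eq:analytic}
\|(C_s(f)+C_s(f)^*)^k\psi\|\leq (2\|f\|)^k\,\frac{(n+k)!}{n!}\,\|\psi\|.
\end{equation}
So $\cF_\fin$ consists of analytic vectors, and Nelson's theorem \cite[Theorem X.39]{RS75} gives the first assertion.

Only the last summand in \eqref{eq:insertion} depends on $s$. Therefore
\[
\big((C_s(f)-C_r(f))\psi\big)(t_1,\ldots,t_n)=(f_{t_{n-1},s}-f_{t_{n-1},r})(t_n)\,\psi(t_1,\ldots,t_{n-1}).
\]
For every $a\in\bR$, the function $f_{a,s}-f_{a,r}$ equals $f1_{(r,s)}$ almost everywhere on $(a,\infty)$ and $\bar f1_{(r,s)}$ almost everywhere on $(-\infty,a)$. Integrating first over $t_n$, we find that $C_s(f)-C_r(f)$ is $\|f1_{(r,s)}\|$ times an isometry. Thus $\Phi_s(f)-\Phi_r(f)$ is bounded by $2\|f1_{(r,s)}\|$ on the common core $\cF_\fin$, and the second assertion follows by taking closures.
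\end{proof}

The next theorem shows that these operators nevertheless satisfy commutation relations that depend on $s$.\footnote{The difference in Lemma~\ref{lem:difference} is a variant of Voiculescu's semicircular element on the full Fock space \cite{VDN92}. A different link between the symmetric and the full Fock space over the half-line was found by Parthasarathy and Sinha \cite{PS91}.} For an integer $N\geq0$, let $\cF^{[N]}\subseteq\cF$ consist of the functions supported on words with all letters in $[-N,N]$. These subspaces increase and have dense union.

\begin{theorem}\label{thm:model}
For every $s\in\bR\cup\{\infty\}$, the unitaries $w_s(f)=e^{i\Phi_s(f)}$, $f\in L^2(\bR)$, form a Weyl system for
\[
\sigma_s(f,g)=2\im\int_0^s\bar fg.
\]
If $N\geq|s|$, then $\cF^{[N]}$ reduces $w_s(f)$, and the restriction depends only on $f1_{[-N,N]}$.
\end{theorem}

\begin{proof}
Fix $s$. We disregard the null set of words in which two letters coincide or a letter equals $0$ or $s$. Think of a word as the path $0=t_0\to t_1\to\cdots\to t_n\to t_{n+1}=s$. Call the letter $t_j$ \emph{passing} if it lies between $t_{j-1}$ and $t_{j+1}$, and \emph{turning} otherwise. Deleting a passing letter does not change the type of any other letter. Deleting all passing letters therefore leaves a word $z=(z_1,\ldots,z_m)$, possibly empty, in which all letters are turning. We call it the \emph{zigzag} of the original word. Let $Z_s$ be the set of all zigzags, with the measure that it carries as a set of words.

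For $z\in Z_s$ put $z_0=0$ and $z_{m+1}=s$. Let $I_z$ be the disjoint union of the \emph{legs} of $z$, that is, of the open intervals between $z_i$ and $z_{i+1}$ for $i=0,\ldots,m$. A word with zigzag $z$ is obtained, in exactly one way, by choosing a finite subset of each leg and inserting its points between $z_i$ and $z_{i+1}$ in the order in which the path meets them. So words correspond bijectively to pairs $(z,\omega)$ with $z\in Z_s$ and $\omega\in\Fin(I_z)$. On the words with a given length and a given pattern of ascents and descents, this bijection is a fixed permutation of the coordinates. Hence it preserves measure, and
\begin{equation}\label{eq:directint}
\cF=\int_{Z_s}^\oplus L^2(\Fin(I_z))\,dz.
\end{equation}
The fibres of a vector in $\cF_\fin$ are finite particle vectors.

Let $f^z\in L^2(I_z)$ be equal to $f_{z_i,z_{i+1}}$ on the $i$th leg. The $j$th summand in \eqref{eq:insertion} vanishes if $t_j$ is turning. If $t_j$ is passing, its coefficient is $f^z(t_j)$, and deleting $t_j$ replaces $(z,\omega)$ by $(z,\omega\setminus\{t_j\})$. Comparing with \eqref{eq:creation}, we see that $C_s(f)$ acts on the fibre over $z$ as $a^*(f^z)$. Taking adjoints of the bounded operators $\cF_{n-1}\to\cF_n$, we conclude that on $\cF_\fin$ the operator $\Phi_s(f)$ acts fibrewise as $\phi(f^z)$. By \eqref{eq:analytic}, the exponential series for $e^{it\Phi_s(f)}\psi$ converges for all $\psi\in\cF_\fin$ when $2|t|\,\|f\|<1$. Thus $e^{it\Phi_s(f)}$ acts fibrewise as $e^{it\phi(f^z)}$ for small $t$, and by the group law for all $t$. In particular,
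\[
w_s(f)=\int_{Z_s}^\oplus e^{i\phi(f^z)}\,dz.
\]

The map $f\mapsto f^z$ is real linear. The complex conjugation on the descending legs reverses the sign of $\im(\bar fg)$, so that, with oriented integrals,
\[
2\im\int_{I_z}\overline{f^z}g^z=2\sum_{i=0}^m\int_{z_i}^{z_{i+1}}\im(\bar fg)=\sigma_s(f,g).
\]
This does not depend on $z$, so $w_s$ is a Weyl system for $\sigma_s$.

Finally, let $N\geq|s|$. A word has all its letters in $[-N,N]$ if and only if its zigzag does. So $\cF^{[N]}$ is the part of \eqref{eq:directint} over these zigzags, and for them $f^z$ depends only on $f1_{[-N,N]}$.
\end{proof}

\section{Lower bounds for perturbations of generators}

Throughout this section, $u$ and $v$ are Weyl systems on the same Hilbert space $\cH$, for arbitrary forms $\Theta$ and $\Theta'$ on $E$. We denote their generators by $P(x)$ and $Q(x)$, and we put $\Delta=\Theta'-\Theta$. Our first bound is an isoperimetric inequality for closed polygons in $E$.\footnote{The use of homotopies of loops whose spectrum moves in one direction was suggested by the role of positive loops in contact geometry \cite{EKP06}. No result from there is needed.}

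\begin{theorem}\label{thm:loop}
If $x_1,\ldots,x_n\in E$ and $x_1+\cdots+x_n=0$, then
\[
\Big(\sum_{j=1}^n\|P(x_j)-Q(x_j)\|\Big)^2\geq 8\pi|\alpha|,\qquad\text{where }\ \alpha=\frac12\sum_{j<k}\Delta(x_j,x_k).
\]
\end{theorem}

\begin{proof}
Reversing the order of the $x_j$ changes the sign of $\alpha$, so we may assume that $\alpha>0$. Suppose that the inequality fails. Choose numbers $L_j>\|P(x_j)-Q(x_j)\|$ whose sum $L$ satisfies $L^2<8\pi\alpha$. Then
\[
m_r:=2\pi+\alpha r^2-Lr>0\qquad\text{for all }r\geq0.
\]
We also put $M_r=2\pi+\alpha r^2+Lr$.

Let $g(x)=v(x)u(x)^*$. The Weyl relations give $g(x+h)=e^{\frac i2\Delta(x,h)}v(x)g(h)u(x)^*$, whence
\begin{equation}\label{eq:increment}
\|e^{-\frac i2\Delta(x,h)}g(x+h)-g(x)\|=\|v(h)-u(h)\|.
\end{equation}
For $h=\tau x_j$ the right side is at most $L_j|\tau|$, by \eqref{eq:gen}. Moving in the directions $x_j$ one at a time, we see that $g$ is norm continuous on their span.

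Let $\gamma\colon[0,1]\to E$ be the closed polygon that starts at $0$ and has the successive edges $x_1,\ldots,x_n$, the $j$th edge being traversed at constant speed in time $L_j/L$. Define
\[
\beta(t)=\frac12\int_0^t\Delta(\gamma(\tau),\gamma'(\tau))\,d\tau,\qquad U_r(t)=e^{-ir^2\beta(t)}g(r\gamma(t)).
\]
Then $\beta(1)=\alpha$. If $t,t'$ belong to the same edge, then $\beta(t')-\beta(t)=\frac12\Delta(\gamma(t),\gamma(t')-\gamma(t))$. So \eqref{eq:increment} shows that $U_r$ is Lipschitz with constant $Lr$. The unitaries
\[
V_r(t)=e^{i(2\pi+\alpha r^2)t}\,U_r(t)
\]
depend norm continuously on $(r,t)$, and they satisfy $V_r(0)=V_r(1)=1$ and $V_0(t)=e^{2\pi it}$.

The Hausdorff distance between the spectra of two unitaries is at most the norm of their difference. Apply this to finer and finer subdivisions of an interval $[t,t']$. It follows that $\spec U_r(t)$ and $\spec U_r(t')$ have Hausdorff distance at most $Lr(t'-t)$ with respect to arc length. Consequently, with $J=[m_r(t'-t),M_r(t'-t)]$ and $e^{\pm iJ}=\{e^{\pm i\tau}:\tau\in J\}$,
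\begin{equation}\label{eq:motion}
\spec V_r(t')\subseteq e^{iJ}\spec V_r(t),\qquad \spec V_r(t)\subseteq e^{-iJ}\spec V_r(t').
\end{equation}

Let $S$ be the set of all $r\geq0$ such that $1\notin\spec V_r(t)$ for $0<t<1$. It contains $0$. We show that it is open and closed in $[0,\infty)$.

Let $r_0\in S$, and choose $0<\eta<\frac12$ with $M_r\eta<2\pi$ for all $r\leq r_0+1$. For these $r$, the inclusions \eqref{eq:motion}, together with $m_r>0$ and $V_r(0)=V_r(1)=1$, show that $1\notin\spec V_r(t)$ for $t\in(0,\eta]\cup[1-\eta,1)$. On the compact interval $[\eta,1-\eta]$, the operators $V_r(t)-1$ remain invertible for $r$ close to $r_0$. Hence $S$ is open.

Next let $r\in S$. For $0<t<1$, let $a(t)$ and $b(t)$ be the least and the greatest argument in $(0,2\pi)$ of a point of $\spec V_r(t)$. These functions are continuous. If $t<t'$ lie in a fixed compact subinterval of $(0,1)$ and $t'-t$ is small enough, then the rotations in \eqref{eq:motion} carry no point of the spectra to or across $1$. They therefore give
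\[
a(t')\geq a(t)+m_r(t'-t),\qquad b(t)\leq b(t')-m_r(t'-t).
\]
By subdivision, these inequalities hold for all $0<t<t'<1$. Since $a>0$ and $b<2\pi$, we obtain
\begin{equation}\label{eq:trap}
m_rt\leq a(t)\leq b(t)\leq 2\pi-m_r(1-t),\qquad 0<t<1.
\end{equation}
Now $m_r$ is continuous and strictly positive, and $\spec V_r(t)$ is continuous in $r$. So \eqref{eq:trap} shows that $S$ is closed.

Thus $S=[0,\infty)$, and \eqref{eq:trap} gives $m_r\leq2\pi$ for all $r$. This is false for $r>L/\alpha$.
\end{proof}

The second bound is the uncertainty relation in an invariant state. It loses a constant factor, but it takes many directions into account at once.

\begin{lemma}\label{lem:gram}
Let $e_1,\ldots,e_d\in E$ and suppose that $a_k:=\|P(e_k)-Q(e_k)\|<\infty$ for all $k$. Then there are vectors $\xi_1,\ldots,\xi_d$ in a complex Hilbert space with
\[
\|\xi_k\|\leq a_k\qquad\text{and}\qquad 2\im\langle\xi_\ell,\xi_k\rangle=\Delta(e_k,e_\ell).
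\]
\end{lemma}

\begin{proof}
The automorphisms $T\mapsto u(x)Tu(x)^*$ of $\cB(\cH)$ commute, so by the Markov--Kakutani theorem they have a common invariant state $\varphi$. Let $\cK$ be the Hilbert space obtained from $\cB(\cH)$ with the semi-inner product $\langle S,T\rangle=\varphi(T^*S)$, and let $\Omega$ be the class of $1$. By invariance, $R_k(t)T=v(te_k)Tu(te_k)^*$ defines a one-parameter group of unitaries on $\cK$. We have $\|R_k(t)\Omega-\Omega\|\leq a_k|t|$. Hence $R_k$ is strongly continuous on the closed span of the orbit of $\Omega$. A vector with a Lipschitz orbit lies in the domain of the generator \cite[Lemma 1.5]{GS23}, so the limit
\[
\xi_k=\lim_{t\to0}t^{-1}(R_k(t)\Omega-\Omega)
\]
exists, and $\|\xi_k\|\leq a_k$. The Weyl relations give
\[
[R_\ell(t)-1,R_k(t)-1]=\big(e^{it^2\Delta(e_k,e_\ell)}-1\big)R_k(t)R_\ell(t).
\]
Apply the vector state of $\Omega$, divide by $t^2$ and let $t\to0$. The result is $\langle\xi_\ell,\xi_k\rangle-\langle\xi_k,\xi_\ell\rangle=i\Delta(e_k,e_\ell)$.
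\end{proof}

\section{Optimal perturbation of the Heisenberg commutation relations}

Let $d\in\bN\cup\{\infty\}$, and let $\ell^2_d$ be the real Hilbert space with orthonormal basis $(e_k)_{k=1}^d$. Let $E\subseteq\ell^2_d$ be any subspace containing all the $e_k$; thus $E=\bR^d$ if $d$ is finite. We identify a bounded real antisymmetric matrix $\Theta=(\theta_{k,\ell})$ on $\ell^2_d$ with the form $\Theta(x,y)=\langle\Theta y,x\rangle$ on $E$, and $\|\Theta\|$ is its operator norm.

In the terminology of \cite{GS23}, strongly continuous unitary groups $u_k(t)=e^{itP_k}$ \emph{commute according to} $\Theta$ if
\[
u_\ell(s)u_k(t)=e^{i\theta_{k,\ell}st}u_k(t)u_\ell(s).
\]
Such a tuple is the same thing as a Weyl system for $\Theta$ on the finitely supported vectors, through
\[
u(x)=\exp\Big(\frac i2\sum_{k<\ell}\theta_{k,\ell}x_kx_\ell\Big)u_1(x_1)u_2(x_2)\cdots.
\]
Then $P(e_k)=P_k$, and $P(x)$ is the selfadjoint realization of $\sum x_kP_k$. We write $P^\infty(x)=P(x)\otimes1_{\ell^2(\bN)}$.

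The Weyl system $w_0$ of Theorem~\ref{thm:model} is commutative. Our next lemma shows that it can be absorbed by $u$, and it takes over the role that the Stone--von Neumann theorem plays in \cite{Gao18,GS23}. It works for $d=\infty$ because a zigzag from $0$ to $0$ visits only a bounded part of the line. Write $\chi_j=1_{(j-1,j]}$.

\begin{lemma}\label{lem:absorb}
Let $u\colon E\to\cU(\cH)$ be a Weyl system for $\Theta$. Let $(y_j)_{j\geq1}$ and $(y'_j)_{j\geq1}$ be finite or infinite sequences in $E$ such that
\begin{equation}\label{eq:fx}
f_x:=\sum_j\big(\Theta(y_j,x)+i\Theta(y'_j,x)\big)\chi_j
\end{equation}
lies in $L^2(\bR)$ for every $x\in E$. Then there is a unitary $W$ on $\cH\otimes\cF$ such that
\[
W^*(u(x)\otimes1)W=u(x)\otimes w_0(f_x)\qquad\text{for all }x\in E.
\]
\end{lemma}

\begin{proof}
Extend finite sequences by zeros. By Theorem~\ref{thm:model}, $\cF$ is the direct sum of the subspaces $\cK_0=\cF^{[0]}$ and $\cK_N=\cF^{[N]}\ominus\cF^{[N-1]}$, $N\geq1$, all of which reduce $w_0$. It suffices to construct $W$ on each $\cH\otimes\cK_N$.

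On $\cK_N$, the operator $w_0(f_x)$ depends only on the terms with $j\leq N$ in \eqref{eq:fx}. Since $\sigma_0=0$, the map
\[
(a,a')\mapsto w_0\Big(\sum_{j\leq N}(a_j+ia'_j)\chi_j\Big)\Big|_{\cK_N}
\]
is a strongly continuous unitary representation of $\bR^{2N}$. By the spectral theorem we may identify $\cK_N$ with some $L^2(X)$ so that this representation is multiplication by $\exp\big(i\sum_{j\leq N}(a_jp_j+a'_jp'_j)\big)$, for real measurable functions $p_j,p'_j$ on $X$. Then $w_0(f_x)$ is multiplication by $\lambda\mapsto e^{i\Theta(y(\lambda),x)}$, where
\[
y(\lambda)=\sum_{j\leq N}\big(p_j(\lambda)y_j+p'_j(\lambda)y'_j\big).
\]
The function $y$ is measurable and takes values in a finite dimensional subspace of $E$. So $(W\psi)(\lambda)=u(y(\lambda))\psi(\lambda)$ defines a unitary on $L^2(X;\cH)=\cH\otimes\cK_N$. By \eqref{eq:conj}, it has the required property.
\end{proof}

As in \cite{GPSS21,GS23}, we represent $\Theta'-\Theta$ as twice the imaginary part of a Gram matrix. We keep the choice of this matrix free.

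\begin{lemma}\label{lem:upper}
Let $\Theta,\Theta'$ be bounded real antisymmetric matrices on $\ell^2_d$, with $\Theta$ injective, and let $u\colon E\to\cU(\cH)$ be a Weyl system for $\Theta$ with generators $P(x)$. Let $M$ be a bounded positive operator on the complexification of $\ell^2_d$ such that
\[
2\im\langle My,x\rangle=(\Theta'-\Theta)(x,y),\qquad x,y\in E.
\]
Assume that $\Theta E=\ell^2_d$ or that $M$ is invertible. Then there is a Weyl system for $\Theta'$ on $\cH\otimes\ell^2(\bN)$ whose generators satisfy
\[
\|P^\infty(x)-Q(x)\|\leq2\langle Mx,x\rangle^{1/2},\qquad x\in E.
\]
\end{lemma}

\begin{proof}
An injective antisymmetric operator has dense range. Hence $\cD=\Theta E+i\Theta E$ is a dense complex subspace of the complexification. There is an orthonormal basis $(b_j)$ of the complexification with $M^{1/2}b_j\in\cD$ for all $j$. Indeed, if $\Theta E=\ell^2_d$ then any orthonormal basis will do. If $M$ is invertible, apply the Gram--Schmidt process to a dense sequence in $M^{-1/2}\cD$.

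Write $M^{1/2}b_j=-\Theta y_j+i\Theta y'_j$ with $y_j,y'_j\in E$. Then \eqref{eq:fx} becomes $f_x=\sum_j\langle M^{1/2}x,b_j\rangle\chi_j$, and Parseval's identity gives
\[
\int_0^\infty\overline{f_x}f_y=\langle My,x\rangle.
\]
In particular, $\sigma_\infty(f_x,f_y)=(\Theta'-\Theta)(x,y)$. By Theorem~\ref{thm:model}, $x\mapsto u(x)\otimes w_\infty(f_x)$ is a Weyl system for $\Theta'$. Lemma~\ref{lem:difference} and \eqref{eq:gen} give
\begin{equation}\label{eq:pair}
\|u(tx)\otimes w_0(f_{tx})-u(tx)\otimes w_\infty(f_{tx})\|\leq2|t|\,\|f_x\|=2|t|\langle Mx,x\rangle^{1/2}.
\end{equation}
Take $W$ from Lemma~\ref{lem:absorb} and put $v(x)=W(u(x)\otimes w_\infty(f_x))W^*$. The left side of \eqref{eq:pair} equals $\|u(tx)\otimes1-v(tx)\|$. It remains to identify $\cF$ with $\ell^2(\bN)$ and to use \eqref{eq:gen} again.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\in\bN\cup\{\infty\}$, and let $\Theta,\Theta'$ be bounded real antisymmetric $d\times d$ matrices, with $\Theta$ injective. Let $P(x)$, $x\in E$, be the generators of any Weyl system for $\Theta$ on $\cH$. Then
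\[
\inf_Q\ \sup_{x\in E,\ \|x\|=1}\|P^\infty(x)-Q(x)\|=\sqrt2\,\|\Theta-\Theta'\|^{1/2},
\]
where $Q$ runs over the generators of Weyl systems for $\Theta'$ on $\cH\otimes\ell^2(\bN)$. The infimum is attained if $\Theta E=\ell^2_d$. In particular, it is attained if $d<\infty$, and then the minimizing tuple $Q_k=Q(e_k)$ satisfies
\[
\|P_k^\infty-Q_k\|\leq\sqrt2\,\|\Theta-\Theta'\|^{1/2},\qquad k=1,\ldots,d.
\]
\end{theorem}

\begin{proof}
Put $\Delta=\Theta'-\Theta$. For $\varepsilon\geq0$ the operator $M=\frac12\big((\|\Delta\|+\varepsilon)1+i\Delta\big)$ is positive, and it is invertible if $\varepsilon>0$. Lemma~\ref{lem:upper} provides $Q$ with
\[
\|P^\infty(x)-Q(x)\|\leq\sqrt2\,(\|\Delta\|+\varepsilon)^{1/2}\|x\|
\]
for every $\varepsilon>0$, and also for $\varepsilon=0$ if $\Theta E=\ell^2_d$.

Conversely, suppose that $\|P^\infty(x)-Q(x)\|\leq K$ for all unit vectors $x\in E$. Let $a,b\in E$ be orthonormal, let $n\geq3$, and put
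\[
x_j=\cos(2\pi j/n)\,a+\sin(2\pi j/n)\,b,\qquad j=1,\ldots,n.
\]
These are the edges of a regular $n$-gon with unit sides, whose area is $\frac n4\cot\frac\pi n$. The number $\alpha$ in Theorem~\ref{thm:loop} is this area times $\Delta(a,b)$. Therefore
\[
n^2K^2\geq8\pi\,|\Delta(a,b)|\,\frac n4\cot\frac\pi n.
\]
Letting $n\to\infty$ gives $K^2\geq2|\Delta(a,b)|$. Since $E$ is dense and $\Delta(a,a)=0$, the supremum of $|\Delta(a,b)|$ over orthonormal pairs in $E$ is $\|\Delta\|$.
\end{proof}

\begin{remark}
Injectivity was used only to absorb $w_0$. The lower bound and the construction of the pair in \eqref{eq:pair} do not need it. So for arbitrary bounded $\Theta,\Theta'$, the least possible distance between a Weyl system for $\Theta$ and one for $\Theta'$ is $\sqrt2\,\|\Theta-\Theta'\|^{1/2}$. For a prescribed system the hypothesis cannot be omitted: if $\Theta=0$ and $P=0$, then bounded perturbations of $P^\infty$ are bounded operators, and the commutator of two bounded operators is never a nonzero scalar.
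\end{remark}

If only the operators $P_1,\ldots,P_d$ are of interest, then the operator norm of $\Theta-\Theta'$ can greatly overestimate the distance. The right quantity is the Schur multiplier norm. For a real $d\times d$ matrix $\Delta$ we use it in its factorization form: $\|\Delta\|_{\mathrm S}$ is the least $c$ for which there are vectors $p_k,q_\ell$ in a real Hilbert space with
\[
\Delta_{k,\ell}=\langle p_k,q_\ell\rangle,\qquad\|p_k\|^2\leq c,\quad\|q_\ell\|^2\leq c.
\]
Rescaling the factorization $\Delta_{k,\ell}=\langle e_k,\Delta e_\ell\rangle$ shows that $\|\Delta\|_{\mathrm S}\leq\|\Delta\|$.

\begin{theorem}\label{thm:schur}
In the setting of Theorem~\ref{thm:main}, let $d<\infty$. Then
\[
\tfrac1{\sqrt2}\,\|\Theta-\Theta'\|_{\mathrm S}^{1/2}\ \leq\ \inf_Q\max_k\|P_k^\infty-Q_k\|\ \leq\ \sqrt2\,\|\Theta-\Theta'\|_{\mathrm S}^{1/2}.
\]
The constant $\sqrt2$ in the upper bound is the best one that is independent of $d$.
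\end{theorem}

\begin{proof}
Put $\Delta=\Theta'-\Theta$. The vectors of Lemma~\ref{lem:gram} satisfy $\Delta_{k,\ell}=\re\langle\sqrt2\,i\xi_k,\sqrt2\,\xi_\ell\rangle$. Thus $\|\Delta\|_{\mathrm S}\leq2\max_k\|P_k^\infty-Q_k\|^2$, which is the lower bound.

For the upper bound, take $p_k,q_\ell$ as above with $c=\|\Delta\|_{\mathrm S}$, and put $\xi_k=\frac12(p_k+iq_k)$ in the complexification. Then $\|\xi_k\|^2\leq c/2$ and
\[
2\im\langle\xi_\ell,\xi_k\rangle=\tfrac12(\Delta_{k,\ell}-\Delta_{\ell,k})=\Delta_{k,\ell}.
\]
Now apply Lemma~\ref{lem:upper} to the Gram matrix $M_{k,\ell}=\langle\xi_\ell,\xi_k\rangle$.

Finally, let $d$ be even, let $\Theta$ be nonsingular, and choose $\Theta'$ so that
\[
\Delta_{k,\ell}=\det(\eta_k,\eta_\ell),\qquad\eta_k=\big(\cos\tfrac{\pi k}d,\sin\tfrac{\pi k}d\big)\in\bR^2.
\]
Then $\|\Delta\|_{\mathrm S}\leq1$. For the polygon with edges $e_1,\ldots,e_d,-e_1,\ldots,-e_d$, the number $\alpha$ is the area $\frac d2\cot\frac\pi{2d}$ of the regular $2d$-gon with unit sides. By Theorem~\ref{thm:loop}, every $Q$ satisfies $\max_k\|P_k^\infty-Q_k\|^2\geq\frac\pi d\cot\frac\pi{2d}$, and this tends to $2$ as $d\to\infty$.
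\end{proof}

Let us compare these results with the earlier ones. Theorem~\ref{thm:main} lowers the constant in \eqref{eq:GS} from about $3.54$ to about $1.41$. The factor $5$ in \eqref{eq:GS} arises from adding five error terms when two dilations are merged into one perturbation, a step that also appears in the later paper \cite{GS24}. The insertion operators avoid this step. For $d=\infty$, the theorem applies in particular to the Fock representation, the example singled out at the end of \cite{GS23}. It yields strongly commuting selfadjoint operators $Q(h)$, the generators of a representation of the additive group of the one-particle space, such that
\[
\|\phi(h)\otimes1-Q(h)\|\leq2\|h\|\qquad\text{for all }h,
\]
and the constant $2$ is optimal.

Gao's bound \cite[Theorem 3.2]{Gao18} for the $k$th generator is $9(d-1)\max_\ell|\Delta_{k,\ell}|^{1/2}$, where $\Delta=\Theta'-\Theta$. Because it depends on $k$, it does not follow from \eqref{eq:GS}. Taking $M=\frac12(|\Delta|+i\Delta)$ in Lemma~\ref{lem:upper}, with $|\Delta|=(\Delta^*\Delta)^{1/2}$, we get for finite $d$ a tuple that attains the infimum in Theorem~\ref{thm:main} and also satisfies
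\[
\|P_k^\infty-Q_k\|\leq\sqrt2\,\|\Delta e_k\|^{1/2}\leq\sqrt2\,(d-1)^{1/4}\max_\ell|\Delta_{k,\ell}|^{1/2}
\]
for every $k$. The exponent $1/4$ is optimal. Indeed, starting from the $1\times1$ zero matrix, the substitution $\Delta\mapsto\left(\begin{smallmatrix}\Delta&\Delta+1\\ \Delta-1&-\Delta\end{smallmatrix}\right)$ produces the familiar skew conference matrices of size $d=2^m$. They have off-diagonal entries $\pm1$ and satisfy $\Delta^2=-(d-1)1$. The Cauchy--Schwarz inequality for Hilbert--Schmidt norms gives $\|\Delta\|_{\mathrm S}\geq\frac1d\operatorname{tr}|\Delta|=\sqrt{d-1}$, so by Theorem~\ref{thm:schur} some generator has to move by at least $(d-1)^{1/4}/\sqrt2$.

For $d=2$ the construction treats all values $\theta=\theta_{1,2}\in\bR$ simultaneously. For $x\in\bR^2$ and $N\geq|\theta|$, consider the restriction of $w_\theta\big(2^{-1/2}(x_1+ix_2)1_{[-N,N]}\big)$ to $\cF^{[N]}$. By Theorem~\ref{thm:model} these restrictions are compatible, and they define a Weyl system on $\cF$ with parameter $\theta$. By Lemma~\ref{lem:difference}, \eqref{eq:gen} and the lower bound above, its generators satisfy
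\[
\sup_{\|x\|=1}\|P_\theta(x)-P_{\theta'}(x)\|=\sqrt2\,|\theta-\theta'|^{1/2}\qquad\text{for all }\theta,\theta'\in\bR.
\]
A $\frac12$-H\"older family of this kind was constructed in \cite[Section 2]{Gao18} by the iterative method of \cite{HR95}, with a much larger constant.

One constant remains undetermined. Applying Theorem~\ref{thm:loop} to the rectangles with edges $\lambda e_k,\mu e_\ell,-\lambda e_k,-\mu e_\ell$ and optimizing over $\lambda,\mu>0$, we find that every bounded perturbation satisfies
\[
\|P_k^\infty-Q_k\|\,\|P_\ell^\infty-Q_\ell\|\geq\frac\pi2\,|\theta_{k,\ell}-\theta'_{k,\ell}|.
\]
So if one tests only the coordinate directions but keeps the operator norm on the right, as in \eqref{eq:GS}, then the best constant lies between $\sqrt{\pi/2}\approx1.25$ and $\sqrt2$. The same bounds hold for the best constant in \cite[Theorem 3.1]{HR95}. We do not know its exact value.

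\end{document}
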